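# On the number of clones closed under conjugation

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $X$ be a finite set and $G$ a group of permutations of $X$. A *clone* on $X$ is a family of finitary operations that contains the projections and is closed under composition. It is *$G$-closed* if with each $f$ it contains all the conjugates $\gamma f(\gamma^{-1}x_1,\dots,\gamma^{-1}x_m)$, $\gamma\in G$. For $|X|\ge3$ there are continuum many clones [JM59]. For which $G$ are only finitely many of them $G$-closed? This problem is attributed to Szabó.

The number is finite for the symmetric groups [Kho93], [Mar97], and for the alternating groups of degree at least 4 [Mar99]. Kearnes and Szendrei [KS08] solved the problem for clones containing all constants: besides the symmetric and alternating groups, exactly six groups qualify. This leaves the clones without constants for those six groups. The title of [KS08] announces a continuation, but I know of none in print, nor of another treatment.

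We prove that each of the six groups has only finitely many $G$-closed clones, which completes the solution. We also prove that, for $|X|\ge 3$, the number of $G$-closed clones is never countably infinite.

The method comes from Shelah's generalization of Arrow's theorem [Sh05]. From a non-projection of least arity he obtains an operation that is a projection on tuples with a repetition. He then uses its conjugates to change a choice function at one place and nowhere else. We do the same to the table of an operation. Our groups are at most 3-transitive, so the available changes may be few, irreversible, or tied to one another. Most of the work deals with this.

**Notation**:

1) $n=|X|\ge3$, and $G_B$ is the setwise stabilizer of $B\subseteq X$.
2) A $q$-set is a subset of $X$ with $q$ elements, and $B-e=B\setminus\{e\}$. A graph is a set of pairs (2-sets).
3) $\mathcal F,\mathcal D$ are clones, and $\mathcal F_m$ is the set of $m$-place members of $\mathcal F$.
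4) The *level* of a tuple $\bar a$ is the size of its range.

## Annotated content

§1 Framework
[The main theorem and the quoted results.]

**Part A**: Few clones.

§2 The four groups
[Their orbits on subsets.]

§3 Reductions
[We may assume that every pair is closed. There are then three cases.]

§4 Arrows
[The changes that semiprojections make, and lifting them to larger sets.]

§5 The right value can be reached
[An error at the first bad level lies along an arrow.]

§6 Correcting the table
[Every operation is composed of operations of bounded arity.]

**Part B**: Many clones.

§7 Thin sets
[A thin set gives continuum many clones. Proof of the main theorem.]

## §1 Framework

**1.1 Definition.** 1) A *semiprojection* is a $q$-place operation $s$, $q\ge3$, with $s(\bar x)=x_1$ whenever $\bar x$ has a repetition. It is *proper* if it is not the first projection.

2) $f$ is *plain* if $f(\bar a)=a_1$ for all $\bar a$ of level at most 2.

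3) Let $e_1,\dots,e_q$ list the range of $\bar a$. The *contraction* of $f$ at $\bar a$ is the $q$-place operation obtained by putting $x_i$ in every place where $\bar a$ has $e_i$.

**1.2 Observation** (cf. [Sw60]). A plain $f$ other than the first projection has a contraction that is a proper semiprojection. [Why? Contract at a tuple of least level with $f(\bar a)\ne a_1$, taking $e_1=a_1$.]

**1.3 Main Theorem.** *The number of $G$-closed clones on $X$ is finite if $G$ is $S_n$, or $A_n$ with $n\ge4$, or one of*
$$\mathrm{AGL}(1,5),\ \mathrm{PSL}(2,5),\ \mathrm{PGL}(2,5),\ \mathrm{PGL}(2,7),\ \mathrm{PGL}(2,8),\ \mathrm{P\Gamma L}(2,8)$$
*acting on $5,6,6,8,9,9$ points respectively. For every other $G$ it is $2^{\aleph_0}$.*

**1.4 Fact.** We use the following known results.

(a) [Kho93], [Mar97], [Mar99]. The number is finite for $S_n$, and for $A_n$ with $n\ge4$.

(b) [KS08]. For the six groups in 1.3, only finitely many $G$-closed clones contain all constants.

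(c) [Mar83]; see also [Zh15]. On three points, continuum many clones consist of operations commuting with a 3-cycle.

(d) [BP75]. Let a subset $R$ of a finite product be closed under an operation that acts on each factor as a $d$-place near unanimity operation. If an element of the product agrees on every $d-1$ coordinates with some member of $R$, it lies in $R$.

(e) [Po41]. An idempotent clone on $\mathbb F_2$ that is closed under conjugation consists of the projections, or consists of all sums of an odd number of variables, or contains the majority operation.

(f) [Sz87]. Let an idempotent clone on $X$ have no closed subset $B$ with $1<|B|<n$. Then it is quasiprimal, or affine, or of the following form for some $0\in X$ and $2\le k\le\omega$. It consists of all idempotent operations that commute with a certain group of permutations fixing $0$ and preserve $\{\bar x\in X^j:\text{some }x_i=0\}$ for all finite $j\le k$.

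(g) [Sz90]. A finite simple algebra with surjective operations and no proper subalgebra is quasiprimal, or affine, or isomorphic to an algebra term equivalent to a matrix power of a unary permutational algebra.

Only finitely many clones on $X$ are of the types in (g). Indeed, quasiprimal clones contain a majority operation, so by (d) they are determined by binary relations, and affine clones are generated by their ternary members.

# Part A: Few clones

## §2 The four groups

Each of the six groups contains one of the following four, so it suffices to treat these.

**2.1 Hypothesis (for Part A).** $G$ is $\mathrm{AGL}(1,5)$, $\mathrm{PSL}(2,5)$, $\mathrm{PGL}(2,7)$ or $\mathrm{PGL}(2,8)$, and $q_0$ is $3,4,5,5$ respectively.

**2.2 Claim.** 1) $G$ is 2-transitive. It is transitive on $q$-sets except in two cases, each with two orbits:

- $\mathrm{PSL}(2,5)$, $q=3$. Each 4-set contains two members of each orbit, and $G_B$ induces $S_3$ on each triple $B$.
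- $\mathrm{PGL}(2,7)$, $q=4$. Each 5-set contains three harmonic and two equianharmonic 4-sets, and $G_B$ induces $A_4$ on the latter.

Hence, for $1\le q<n$, every $(q+1)$-set contains at least two members of each orbit of $q$-sets, and every $(q-1)$-set lies in at least two.

2) If $|B|\neq q_0$, then $G_B$ is transitive on $B$. If $|B|=q_0$, it has two orbits on $B$, of sizes $2+1$, $2+2$, $3+2$, $4+1$ respectively, and is transitive on their product.

3) Let $|B|=q_0\ge4$, $|B'|=q_0-1$, and let $e\subseteq B'$ be a pair. For some $\gamma\in G$ we have $\gamma B'\subseteq B$ and $\gamma e$ meets both orbits of $G_B$.

4) In a $G$-invariant partition of the pairs into at least two classes, no triple has its three pairs in one class.

*Proof.* 1), 2) For $\mathrm{AGL}(1,5)$, look at $\{-1,0,1\}$ and $\mathbb F_5^*$.

For $\mathrm{PSL}(2,5)$, there are two orbits of ten triples. The stabilizer of $\mathbb F_5^*$ consists of the maps $\pm x^{\pm1}$, with orbits $\{1,4\},\{2,3\}$.

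In the other two groups, 4-sets are classified by cross-ratio, and their stabilizers contain the Klein group. The stabilizer of $\{0,1,\infty\}$ has the further orbits $\{2,4,6\}$ (harmonic) and $\{3,5\}$ over $\mathbb F_7$, and one further orbit over $\mathbb F_8$. Over $\mathbb F_8$, a typical 5-set is $V\cup\{\infty\}$ with $V$ an additive subgroup of order 4, and its stabilizer consists of the translations by $V$.

Translations and multiplications deal with the larger sets. The numbers of subsets follow by double counting, and the last assertion of 1) by taking complements.

3) The $G_{B'}$-images of $e$ cover $B'$. So we are done if $B'$ can be moved into $B$ so as to meet an orbit of $G_B$ in just one point. This fails only for harmonic $B'$ over $\mathbb F_7$, where we may take $B=\{2,\dots,6\}$ and $B'=\{2,4,3,5\}$. Here the cross-ratio $(2,4;3,5)$ is $2$, not $-1$, so $G_{B'}$ does not preserve the partition $\{2,4\},\{3,5\}$. Thus some image of $e$ meets both parts.

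4) Otherwise a whole orbit of triples is monochromatic. Its members through a point $x$ define a connected graph on $X-x$ (a pentagon for $\mathrm{PSL}(2,5)$, otherwise a complete graph). So all pairs through $x$ lie in one class. This holds for every $x$, so there is one class. $\square_{2.2}$

## §3 Reductions

**3.1 Observation.** If a $q$-set with $q<n$ is closed under a $G$-closed clone, so is every set of smaller size. [Why? By 2.2(1), each $(q-1)$-set is the intersection of two of its conjugates.]

**3.2 Claim.** For all but finitely many $G$-closed clones $\mathcal F$, all sets of size at most 2 are closed.

*Proof.* **Case 1**: Some member of $\mathcal F_1$ is not one-to-one.

By 2-transitivity, its conjugates can identify any two points. Some composite of them is therefore constant. So $\mathcal F$ contains all constants, and 1.4(b) applies.

**Case 2**: $\mathcal F_1$ is a nontrivial permutation group.

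It is normal in the 2-transitive group $\mathcal F_1G$, hence transitive. It is also primitive. For $n=5$ this is clear. Otherwise use Burnside's theorem [Cam99]: the minimal normal subgroup of a 2-transitive group is primitive unless the group is affine. Here $\mathcal F_1G$ is not affine, because 6 is not a prime power, $\mathrm{PGL}(2,7)$ has odd elements while $\mathrm{AGL}(3,2)$ has none, and $7\nmid|\mathrm{AGL}(2,3)|$.

So $(X,\mathcal F)$ is simple and has no proper subalgebra. Its operations are surjective, since their diagonals are. Apply 1.4(g).

**Case 3**: $\mathcal F$ is idempotent.

If some pair is not closed, then by 3.1 and 2-transitivity 1.4(f) applies. A clone of the last type there contains the operation $x\wedge y$, equal to $x$ if $x=y$ and to $0$ otherwise. If it were $G$-closed, it would preserve "$x=c$ or $y=c$" for $c\ne0$. But $(c,0)\wedge(0,c)=(0,0)$. So $\mathcal F$ is quasiprimal or affine. $\square_{3.2}$

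**3.3 Claim.** Let $\mathcal K$ be a clone of idempotent operations acting simultaneously on two-element sets $P_1,\dots,P_k$. Assume that the clones induced on the $P_i$ are isomorphic and closed under conjugation. Then $\mathcal K$ is generated by its members of arity at most some $N_0(k)$, and one of the following holds:

(a) every member is a projection on each $P_i$, and the binary members generate $\mathcal K$;

(b) some member is $x+y+z$ on every $P_i$;

(c) some $3^k$-place member is a near unanimity operation on every $P_i$.

*Proof.* Use 1.4(e). First suppose that for each $i$ some $t_i$ is the majority operation on $P_i$. Substitute copies of $t_2$, on disjoint variables, for the variables of $t_1$. Then do the same with $t_3$, and so on. By idempotence this gives (c), with $d=3^k$ places. On any $d-1$ argument tuples, a member of $\mathcal K$ agrees with an operation obtained from it by identifying variables until at most $2^{d-1}$ remain. So 1.4(d) gives the bound.

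Otherwise every member is an odd sum on each $P_i$. For $t\in\mathcal K$ and a variable $y$, let $S$ be the set of $i$ for which $y$ occurs in that sum. Identifying the other variables gives a binary member $[z,y]_S$, equal to $y$ on $P_i$ for $i\in S$ and to $z$ otherwise. The sets $S$ so obtained form a Boolean algebra: interchange the variables for complements, and use $[z,[z,y]_{S'}]_S$ for intersections.

On an atom of this algebra, $t$ is one fixed sum. So there it is a projection or a composite of a ternary member equal to $x+y+z$. The operations $[z,y]_S$ paste the atoms together. This gives (a) or (b), and generation by ternary members. $\square_{3.3}$

**3.4 Hypothesis (until the end of §6).** $\mathcal F$ is $G$-closed, and all sets of size at most 2 are closed. $N$ depends only on $n$ and exceeds $n^{3^{n^2}}$ and all $N_0(k)+n$ with $k\le n!$. $\mathcal D$ is the clone generated by the members of $\mathcal F$ of arity at most $N$.

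The clone $\mathcal D$ is $G$-closed. Our aim is $\mathcal F=\mathcal D$.

**3.5 Discussion.** Apply 3.3 to the action of $\mathcal F$ on the pairs. It shows that every $f\in\mathcal F$ agrees with a member of $\mathcal D$ on the tuples of level at most 2.

In case (c), $\mathcal D$ has a near unanimity operation with $d\le 3^{n^2}$ places. On any $d-1$ tuples, $f$ agrees with an operation obtained by identifying its variables down to at most $n^{d-1}$. So $\mathcal F=\mathcal D$ by 1.4(d).

In case (a), call the atoms of the Boolean algebra *colours*. They form a $G$-invariant partition of the pairs. Three cases remain.

- **Case M**: some $\mu\in\mathcal F$ satisfies $\mu(x,y,y)=\mu(y,y,x)=x$.
- **Case C**: (a) holds, with at least two colours.
- **Case U**: (a) holds, with one colour.

## §4 Arrows

**4.1 Definition.** 1) A set is *small* if all its subsets are closed under $\mathcal F$. A tuple is small if its range is.

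2) Let $B$ be small, $|B|=q\ge3$. Write $u\to_Bv$ if $s(\bar a)=v$ for some semiprojection $s\in\mathcal F_q$ and some list $\bar a$ of $B$ with $a_1=u$.

3) If also $u\ne v$, this is an *arrow* of $B$, with *tail* $u$, *head* $v$ and *arrow pair* $\{u,v\}$. $B$ is *active* if it has an arrow, and *full* if $\to_B$ is all of $B^2$.

4) A *gate* is a semiprojection $T\in\mathcal F$ with $T(\bar x)\in\{x_1,x_2\}$ for all small $\bar x$.

By 3.1, a set that is not small generates $X$. Also, if some $q$-set is small, then so are all sets of size less than $q$.

**4.2 Claim.** 1) The relations $\to_B$ are reflexive, transitive and $G$-invariant. An arrow within an orbit of $G_B$ can be reversed.

2) If $u\to_Bv$ and $(u,v,\bar w)$ lists $B$, then $T(u,v,\bar w)=v$ for some gate $T$.

*Proof.* 1) Let $s(\bar a)=v\ne u=a_1$ and $s'(v,a_{i_2},\dots,a_{i_q})=v'$ witness two arrows. As $1$ is among the $i_j$, the operation $s'(s(\bar x),x_{i_2},\dots,x_{i_q})$ is a semiprojection, and it witnesses $u\to_Bv'$. If $u\to_B\gamma u$ with $\gamma\in G_B$, iterate $\gamma$ to return to $u$.

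2) If $s(u,v,\bar w)=v$, take $T(\bar x)=s(x_1,s(\bar x),x_3,\dots,x_q)$. (Compare [JQ95].) $\square_{4.2}$

**4.3 Definition.** Let $\bar a\in X^m$ and $Y\subseteq X^m$.

1) $\tau_{\bar a}(Y)$ is the graph of all pairs $\{g(\bar a),h(\bar a)\}$, where $g,h\in\mathcal D_m$ agree on $Y$ and differ at $\bar a$.

2) $(u,v)\in\sigma_{\bar a}(Y)$ means that for every $g\in\mathcal D_m$ with $g(\bar a)=u$, some $h\in\mathcal D_m$ with $h(\bar a)=v$ agrees with $g$ on $Y$.

The relation $\sigma_{\bar a}(Y)$ is transitive. Suppose $\bar a$ lists a small set $B$, and let $\mathrm{Rep}$ be the set of $|B|$-tuples with a repetition. Then every arrow pair of $B$ lies in $\tau_{\bar a}(\mathrm{Rep})$. For $u,v\in B$, the condition $(u,v)\in\sigma_{\bar a}(\mathrm{Rep})$ implies $u\to_Bv$, as we see by taking $g$ to be a projection.

**4.4 Claim.** Let $B'$ be a small subset of the range of $\bar a$, with an arrow $u\to_{B'}v$.

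1) If $\tau_{\bar a}(Y)$ has an edge inside $B'$, then $\{u,v\}\in\tau_{\bar a}(Y)$.

2) If it has an edge inside $B'$ other than $\{u,v\}$, then $(u,v)\in\sigma_{\bar a}(Y)$.

*Proof.* Let $T(u,v,\bar w)=v$ as in 4.2. Choose $z_1,\dots,z_l\in\mathcal D_m$ with values $(u,v,\bar w)$ at $\bar a$, so that the two belonging to the given edge agree on $Y$. Then $T(\bar z)=z_1$ on $Y$, which proves 1).

For 2), let $g(\bar a)=u$. If the edge avoids $u$, take $h=T(g,z_2,\dots,z_l)$. Otherwise $z_1=z_i$ on $Y$ for some $i\ge3$, and we take $h=T(g,T(\bar z),z_3,\dots,z_l)$. On $Y$ its second argument repeats $z_i$. $\square_{4.4}$

**4.5 Claim (lifting).** Let $B$ be small, $|B|=q\ge4$, with at least three active $(q-1)$-subsets. Then the arrows of these subsets, and their reverses, are arrows of $B$. If $q=4$ and all four triples are active, $B$ is full.

*Proof.* Let $\bar a$ list $B$; we omit it from $\tau$ and $\sigma$. Let $H$ be the graph of the arrow pairs of the $(q-1)$-subsets of $B$. By 2.2(2), either $q-1\ne q_0$ and each of these subsets has a transitive stabilizer, or $q-1=q_0$ and $G_B$ is transitive on $B$. In both cases:

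$(*)_1$ The reverse of an arrow of a $(q-1)$-subset is a composite of such arrows.

$(*)_2$ Each active $(q-1)$-subset contains two edges of $H$.

[Why? If $q-1\ne q_0$, its own arrow pairs form a nonempty regular graph on at least three points. Otherwise $H$ is regular of some degree $\delta\ge1$, and $\delta(q/2-1)$ edges avoid a given point. This exceeds 1 unless $q=4$ and $\delta=1$. In that case $G=\mathrm{AGL}(1,5)$, and we may take $B=\mathbb F_5^*$, so $H=\{\{1,4\},\{2,3\}\}$. Then $\{2,3\}$ is the only arrow pair of $\{1,2,3\}$. This is impossible, since the stabilizer of that triple interchanges 1 and 3.]

$(*)_3$ If $\tau(Y)\neq\emptyset$, then $H\subseteq\tau(Y)$, and $\sigma(Y)$ contains both orientations of each edge of $H$.

[Why? Let $F$ be the intersection of all edges of $\tau(Y)$, so $|F|\le2$. For $e\notin F$, the arrow pairs of $B-e$ lie in $\tau(Y)$ by 4.4(1), so they contain $F$. Suppose $F\ne\emptyset$.

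If $q-1\ne q_0$, the arrow pairs of an active subset have no common point. So $B-e$ is active only for $e\in F$, against our assumption.

If $q-1=q_0$, let $F_e$ be the intersection of the arrow pairs of $B-e$. As $|F_e|\le2$ and $G_B$ is transitive, each point lies in at most two of the $F_e$. Hence $q-|F|\le2$, so $q=4$ and $|F|=2$. Two triples then have $F$ as their only arrow pair, and by conjugation each triple has just one. So $H$ has at most three edges, whereas $\delta\ge2$ gives four.

Thus $F=\emptyset$ and $H\subseteq\tau(Y)$. The rest follows from $(*)_2$, 4.4(2) and $(*)_1$.]

$(*)_4$ If $\tau(Y_1)$ and $\tau(Y_2)$ are nonempty, so is $\tau(Y_1\cup Y_2)$.

[Why? Take an active $(q-1)$-subset $B'$ and two edges $e$ and $\{p,p'\}$ of $H$ in it, with $p'\notin e$. Choose $z_x\in\mathcal D_q$ with $z_x(\bar a)=x$ for $x\in B'$. By $(*)_3$ we can make the two belonging to $e$ agree on $Y_1$, and then choose $z_{p'}$ to agree with $z_p$ on $Y_2$. Substitute these in a semiprojection witnessing an arrow of $B'$. The result equals its first argument on $Y_1\cup Y_2$, but not at $\bar a$.]

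Now $\mathrm{Rep}$ is the union of the sets $\{\bar x:x_i=x_j\}$, each of which has nonempty $\tau$. So $(*)_4$ and $(*)_3$ give the first assertion. In the situation of the second, $H$ is connected by $(*)_2$. $\square_{4.5}$

In particular, if all $(q-1)$-subsets of a small $q$-set are full, so is the set itself.

## §5 The right value can be reached

**5.1 Claim.** Assume that $q\ge3$, that there is a small $q$-set, and that $f\in\mathcal F_m$ agrees with some $g\in\mathcal D_m$ on all tuples of level less than $q$. Then such a $g$ can be chosen so that

$\circledast$ $\quad g(\bar a)\to_Bf(\bar a)$ whenever the range $B$ of $\bar a$ is a small $q$-set.

*Proof.* We follow the cases of 3.5.

**Case M.** Contract $f,g$ at $\bar a$ to $f_0,g_0$, listing $g(\bar a)$ first. Then $\mu(x_1,g_0,f_0)$ is a semiprojection witnessing $\circledast$.

**Case C.** Let $\{u,v,w\}$ be a triple in which no other pair has the colour of $\{u,v\}$. Let $S$ be the union of all colours except that one. Then
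$$[[[x_1,x_3]_S,x_2]_S,x_1]_S \tag{$\boxtimes$}$$
is a semiprojection taking $(u,v,w)$ to $v$. By 2.2(4), every triple has such a pair. So all small triples are active, and by 4.5 all larger small sets are full.

We may therefore assume $q=3$. By 3.3(a), take $g$ composed of binary members of $\mathcal F$. A small triple with three colours is full. So let $B=\{u,v,w\}$, where $\{u,w\}$ and $\{v,w\}$ have colour $\alpha$ and $\{u,v\}$ does not. There are arrows both ways between $u$ and $v$.

Suppose that $f$, hence $g$, is the $i$-th projection on the pairs of colour $\alpha$. The retraction of $B$ sending $v$ to $u$ commutes with the binary members of $\mathcal F$, hence with $g$. So $g(\bar a)$ and $a_i$ lie in the same part of the partition $\{u,v\},\{w\}$, and $g(\bar a)\to_Ba_i$. If $f(\bar a)$ lies in that part too, we are done. Otherwise $\{a_i,f(\bar a)\}$ has colour $\alpha$, and the contraction of $[x_i,f]_\alpha$ witnesses $a_i\to_Bf(\bar a)$.

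**Case U.** After permuting variables, $f$ and $g$ are plain. Let $r$ be the least size of an active set, or $\infty$ if there is none.

$(*)_1$ If $t\in\mathcal F$ is plain and $\bar b$ has small range $B'$ with $3\le|B'|\le r$, then $b_1\to_{B'}t(\bar b)$.

[Why? By induction, $t$ is the first projection at all lower levels. So its contraction is a semiprojection.]

If $q\le r$, take $g$ to be the first projection. Assume from now on that $q>r$. Call a small $B'$ *tame* if $\to_{B'}$ is symmetric and the conclusion of $(*)_1$ holds for all plain $t\in\mathcal F$ and all $\bar b$ with range $B'$.

$(*)_2$ Let $B$ be small and let all sets of sizes $3,\dots,|B|-1$ be tame. If $t\in\mathcal F$ is plain and $\bar a$ has range $B$, then $a_1\to_{B'}t(\bar a)$ for some $B'\subseteq B$.

[Why? Contracting, assume that $\bar a$ lists $B$. Start from $y=t(\bar x)$ and successively replace $y$ by $T(y,x_1,x_{i_3},\dots,x_{i_l})$, for all gates $T$ of arity $l<|B|$ and all choices of indices. At each tuple the value stays $t(\bar x)$ unless it changes to $x_1$, where it then remains. By tameness and 4.2(2), it ends at $x_1$ on every tuple with a repetition. So the result is a semiprojection. If the value at $\bar a$ never changes, then $a_1\to_Bt(\bar a)$. Otherwise $t(\bar a)\to_{B'}a_1$ for a proper subset $B'$, and this arrow can be reversed.]

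By 2.2(1), all $(r+1)$-sets have the same number of active $r$-subsets, and this number is at least two.

**Subcase U1**: The number is at least three.

By 4.5, every small $B$ with $|B|>r$ inherits the arrows of all its subsets. Moreover $\to_B$ is symmetric. For $|B|\ne q_0$ this is 4.2(1). For $|B|=q_0$, Claims 2.2(3) and 4.5 give arrows both ways between the two orbits, so $B$ is full by 2.2(2).

Suppose that some arrow of an $r$-set cannot be reversed. Then $r=q_0$ and the arrow joins the two orbits. By 2.2, the arrow pairs of each $r$-set form a connected graph. So all larger small sets are full.

Otherwise all the relations $\to_B$ are symmetric. By $(*)_1$, $(*)_2$ and induction, all small sets of size at least 3 are tame. Hence $g(\bar a)\to_Ba_1\to_Bf(\bar a)$.

**Subcase U2**: The number is two.

By 2.2(1), $r=q_0-1$, and the active $r$-sets have 2-transitive stabilizers, so they are full. All sets of sizes $3,\dots,r$ are tame.

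Let $B$ be a small $(r+1)$-set, with active subsets $B-u$ and $B-v$. Pass from $u$ to some $w\ne u,v$ in $B-v$, and then to $v$ in $B-u$. This gives a plain $t$ and a list $\bar b$ of $B$ with $b_1=u$ and $t(\bar b)=v$. No active proper subset contains both points, so $u\to_Bv$ by $(*)_2$. Likewise $v\to_Bu$.

Suppose $q=r+1$, $\bar a$ has range $B$, and $\{g(\bar a),f(\bar a)\}$ is a pair other than $\{u,v\}$. Contracting $g$ and $f$ shows that this pair lies in $\tau_{\bar b}(\mathrm{Rep})$. It is contained in $B-u$ or $B-v$, and these two sets share a pair. By 4.4(1), $\tau_{\bar b}(\mathrm{Rep})$ contains all pairs of both sets. By 4.4(2), $B$ is full. This settles $q=r+1$.

Next let $\bar b$ list a small $(r+2)$-set $B$. It is active by 4.5, and $G_B$ is transitive, so its arrow pairs form a regular graph. Take an active $r$-set $B'\subseteq B$. As $r>|B|/2$, it contains an edge of that graph, hence of $\tau_{\bar b}(\mathrm{Rep})$. By 4.4, all arrows of $B'$ are arrows of $B$. The equivalence relation $\to_B$ thus has a class with more than half the points, so $B$ is full. By 4.5, so are all larger small sets. $\square_{5.1}$

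## §6 Correcting the table

**6.1 Definition.** For $\bar a,\bar b\in X^m$, write $\bar a\sim\bar b$ if $\{(t(\bar a),t(\bar b)):t\in\mathcal D_m\}$ is the graph of a one-to-one function.

Any $f\in\mathcal F_m$ agrees with a member of $\mathcal D_m$ on two given tuples, since $N\ge n^2$. So if $\bar a\sim\bar b$, $h\in\mathcal D_m$ and $h(\bar a)=f(\bar a)$, then $h(\bar b)=f(\bar b)$.

**6.2 Claim.** Under the assumptions of 5.1, $f$ agrees with a member of $\mathcal D_m$ on all small tuples of level at most $q$.

*Proof.* Take $g$ satisfying $\circledast$.

**Case 1**: No small $q$-set has exactly one arrow pair.

Let the range $B$ of $\bar a$ be a small $q$-set, with $u=g(\bar a)\ne v=f(\bar a)$. It suffices to find $h\in\mathcal D_m$ with $h(\bar a)=v$ that agrees with $g$ on all small $\bar b\not\sim\bar a$ of level at most $q$. Replacing $g$ by $h$ then removes an error, creates none among these tuples, and preserves $\circledast$.

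As in [Sh05], choose $h$ with $h(\bar a)=v$ agreeing with $g$ on as many of these $\bar b$ as possible. Suppose $h(\bar b)\ne g(\bar b)$ for one of them. Take a gate with $T(u,v,\bar w)=v$, and $z_3,\dots,z_q\in\mathcal D_m$ with values $\bar w$ at $\bar a$. Then $T(g,h,\bar z)$ is $v$ at $\bar a$, and agrees with $g$ wherever $h$ does. By maximality it differs from $g$ at $\bar b$. Hence:

$(*)_1$ For every such $\bar z$, the values of $g,h,\bar z$ at $\bar b$ list the range $C$ of $\bar b$ without repetition, and $g(\bar b)\to_Ch(\bar b)$.

Fix one choice of $\bar z$. It determines a bijection $\beta:B\to C$ sending values at $\bar a$ to values at $\bar b$. Varying one $z_i$ at a time, we get:

$(*)_2$ If $t\in\mathcal D_m$ and $t(\bar a)\notin\{u,v\}$, then $t(\bar b)=\beta(t(\bar a))$.

The relation in 6.1 properly contains the graph of $\beta$, so $\tau_{\bar a}(\{\bar b\})$ and $\tau_{\bar b}(\{\bar a\})$ are nonempty. By 4.4 and the case assumption, all arrows of $B$ lie in $\sigma_{\bar a}(\{\bar b\})$, and all arrows of $C$ lie in $\sigma_{\bar b}(\{\bar a\})$.

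So an arrow $p\to_Bp'$ gives a $t$ with values $(p',\beta p)$ at $(\bar a,\bar b)$. An arrow $\beta p\to_C\beta p'$ gives one with values $(p,\beta p')$. By $(*)_2$, one arrow pair of $B$ contains all heads in $B$, and one arrow pair of $C$ contains all tails in $C$.

If $G_B$ is transitive, every point is a head, a contradiction. So $q=q_0$ and $C$ is conjugate to $B$. Let $H$ and $L$ be the sets of heads and tails in $B$. Each is a union of orbits and lies in an arrow pair.

If $H=\{c\}$, then every arrow pair contains $c$, and $L$ is the other orbit, of size at least two. This is impossible, and so is $|L|=1$. Thus $H$ and $L$ are both orbits and arrow pairs. By 4.2(1), $H\subseteq L$. So $H=L$ is the only arrow pair of $B$, a contradiction.

**Case 2**: Not Case 1.

Then $q=q_0$. Every $q$-set $B$ is small and has a single arrow pair $P(B)$, which is an orbit of $G_B$. Call $(P(B),\bar w)$ a *sort* if $\bar w$ lists $B\setminus P(B)$. Applying all $q$-place gates in succession in the first argument gives $T\in\mathcal D$ with
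$$T(y,y',\bar w)=\begin{cases}y'&\text{if }(\{y,y'\},\bar w)\text{ is a sort},\\ y&\text{otherwise.}\end{cases}$$

Consider those $t(\bar y,\bar w)\in\mathcal F$ for which $t(\,\cdot\,,\bar w)$ preserves $P$ for every sort $(P,\bar w)$. They induce a clone acting simultaneously on the sorts. It is idempotent, because $(q-1)$-sets are closed. Conjugating, and permuting the variables $\bar w$, shows that it satisfies the assumptions of 3.3. Hence:

$(*)_3$ Each such $t$ agrees on all sorts with a member of $\mathcal D$.

Fix a partition $K=(K_0,\dots,K_{q-2})$ of $\{1,\dots,m\}$ and elements $k_i\in K_i$. Put $\bar w=(x_{k_1},\dots,x_{k_{q-2}})$. Let $Z_K$ consist of the tuples of level $q$, with range $B$ say, that are constant on each $K_i$ for $i\ge1$ and take values in $P(B)$ exactly on $K_0$. These sets cover level $q$. So it suffices to correct $g$ on $Z_K$ without changing it at other tuples of level at most $q$.

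Identify the variables of $T(x_{k_0},f,\bar w)$ within each $K_i$, $i\ge1$, and apply $(*)_3$. We obtain $g'\in\mathcal D_m$ such that $g'(\bar a)=f(\bar a)$ whenever $\bar a\in Z_K$ and $f(\bar a)\in P(B)$. Start with $h=g'$, and make the following replacements:

(i) replace $h$ by $T(g,h,x_{j_1},\dots,x_{j_{q-2}})$, for every choice of $j_i\in K_i$;

(ii) then replace $h$ by $T(g,T(x_j,h,\bar w),\bar w)$, for every $j\in K_0$.

Let $\bar a$ have level at most $q$. Once $h(\bar a)=g(\bar a)$, this persists. [Why? In (ii), if the inner value is $a_j\ne g(\bar a)$, then $\{a_j,g(\bar a)\}$ does not form a sort with $\bar w$.]

A value $g'(\bar a)\ne g(\bar a)$ survives (i) exactly when $\bar a$ has level $q$, $\{g(\bar a),g'(\bar a)\}=P(B)$, and $\bar a$ is constant on $K_1,\dots,K_{q-2}$ with values listing $B\setminus P(B)$. It then survives (ii) exactly when $a_j\in P(B)$ for all $j\in K_0$. Otherwise it becomes $g(\bar a)$.

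So the final $h$ equals $g'$ at those $\bar a\in Z_K$ with $\{g(\bar a),g'(\bar a)\}=P(B)$, and equals $g$ at all other tuples of level at most $q$. By $\circledast$, either $g(\bar a)=f(\bar a)$ or $\{g(\bar a),f(\bar a)\}=P(B)$. In both cases $h=f$ on $Z_K$. $\square_{6.2}$

**6.3 Claim.** If $f\in\mathcal F_m$ agrees with $g\in\mathcal D_m$ on all small tuples, then $f\in\mathcal D$.

*Proof.* We may assume $f\ne g$.

$(*)_1$ $\mathcal D$ has a proper semiprojection $s$, say $s(c_1,\dots,c_l)=d\neq c_1$.

[Why? In Case C use $(\boxtimes)$. In Case U apply 1.2 to $f$ or $g$, after permuting variables. In Case M apply 1.2 to $\mu(y,g(\bar x),f(\bar x))$, with $y$ as first variable.]

$(*)_2$ A reflexive symmetric relation on $X$ preserved by $\mathcal D$ is equality or $X^2$.

[Why? Let $R_e$ be the least such relation containing the pair $e$. All $R_e$ are conjugate, so they have the same size. Hence $R_{e'}=R_e$ whenever $e'$ is a pair of $R_e$, and we get a $G$-invariant partition of the pairs. For $i<j$, replacing $c_j$ by $c_i$ in $s(\bar c)$ shows that $\{c_1,d\}$ is in the class of $\{c_i,c_j\}$. So $\{c_1,c_2,c_3\}$ is monochromatic, and 2.2(4) applies.]

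Let $f(\bar a)\ne g(\bar a)$. As $\bar a$ is not small, members of $\mathcal D_m$ take every value at $\bar a$. By $(*)_2$, each $\tau_{\bar a}(Y)$ is empty or complete. Call $Y$ *good* if it is complete.

$(*)_3$ If $Y$ is good, then $\sigma_{\bar a}(Y)=X^2$.

[Why? Given $t(\bar a)=u\ne v$, conjugate $s$ so that $(c_1,d)=(u,v)$. Take $s(t,z_2,\dots,z_l)$, where $z_i(\bar a)=c_i$ and $z_2=z_3$ on $Y$.]

$(*)_4$ The union of two good sets $Y_1,Y_2$ is good.

[Why? Choose $z_i(\bar a)=c_i$ with $z_2=z_1$ on $Y_1$ and $z_3=z_1$ on $Y_2$. Compare $s(\bar z)$ with $z_1$.]

If $\{\bar b\}$ is not good, then $t(\bar b)$ determines $t(\bar a)$. The latter takes all $n$ values, so $\bar b\sim\bar a$. Hence $\{\bar b:\bar b\not\sim\bar a\}$ is good. By $(*)_3$ and 6.1, we can correct $g$ at $\bar a$ without creating an error. Repeat until no error is left. $\square_{6.3}$

**6.4 Conclusion.** Under 2.1 there are only finitely many $G$-closed clones.

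*Proof.* By 3.2 we may assume 3.4. Start from 3.5, apply 6.2 level by level, and finish with 6.3. This gives $\mathcal F=\mathcal D$. So $\mathcal F$ is determined by its members of arity at most $N$. $\square_{6.4}$

# Part B: Many clones

## §7 Thin sets

Now $G$ is arbitrary.

**7.1 Definition.** A set $B$ with $|B|\ge2$ is *thin* if, for some $c\notin B$, it is the only member of its $G$-orbit contained in $B\cup\{c\}$.

This is the failure of the weak homogeneity studied in [KS08]. The operations in the next proof are modelled on those of [JM59].

**7.2 Claim.** If there is a thin set, then there are $2^{\aleph_0}$ $G$-closed clones.

*Proof.* Let $B=\{b_0,\dots,b_{k-1}\}$ and $c$ be as in 7.1, and let $\mathcal O$ be the orbit of $B$. For $j\ge4$, let $\rho_j\subseteq X^{j+k-1}$ consist of the tuples whose range is not in $\mathcal O$, together with those whose values occur with multiplicities $j-1,2,1,\dots,1$. Each $\rho_j$ is $G$-invariant, so the operations preserving any given set of them form a $G$-closed clone. It suffices to find $f_l$, $l\ge4$, that preserves $\rho_j$ exactly when $j\ne l$.

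Let $\bar e_i\in X^l$ have $b_1$ in place $i$ and $b_0$ elsewhere. Define
$$f_l(\bar e_i)=b_0\quad(1\le i\le l),\qquad f_l(b_h,\dots,b_h)=b_h\quad(1\le h<k).$$
Call these tuples *special*, and let $f_l=c$ on all others. The matrix having each special tuple once as a column has its rows in $\rho_l$. Applying $f_l$ to its columns gives a row outside $\rho_l$.

Conversely, let a matrix with $l$ rows in $\rho_j$ give a row outside $\rho_j$. The range of that row lies in $\mathcal O$ and is contained in $B\cup\{c\}$, so it is $B$. Hence all columns are special, and all the constant special columns occur. Each $\bar e_i$ occurs too, since otherwise the result would equal row $i$.

So every row has range $B$, with $b_0$ at least three times and $b_1$ at least twice. By the definition of $\rho_j$, it has $b_1$ exactly twice and each $b_h$, $h\ge2$, once. Thus every special column occurs exactly once, and $j=l$. $\square_{7.2}$

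The next claim is in substance the group-theoretic part of [KS08]. We prove it in the form needed here.

**7.3 Claim.** If there is no thin set, then $G$ is symmetric, alternating, or one of the six groups in 1.3.

*Proof.* The three pairs of any triple lie in one orbit, so $G$ is transitive on pairs. For $n\le6$, the groups with this property are those listed. Let $n\ge7$.

$(*)$ $G$ is transitive on triples.

[Why? Let $\mathcal O$ be an orbit of triples. Each 4-set contains an even number of its members, as otherwise some triple is thin. Fix $x$, and join $y,z$ when $\{x,y,z\}\in\mathcal O$. This is a nonempty regular graph on $X-x$. Suppose a 4-set $S$ induces a 4-cycle or two disjoint edges. Then $S$ contains 0 or 4 members of $\mathcal O$, while the other 4-subsets of $S\cup\{x\}$ contain 2, so $S$ is thin.

By [BHPT93], a graph without these two induced subgraphs splits into a clique, an independent set, and possibly a pentagon joined to all of the former and none of the latter. A regular such graph is empty, complete or a pentagon. So ours is complete.]

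By [Kan72] and the classification of 3-transitive groups [Cam99], one of the following holds:

- $G\supseteq A_n$;
- $G\le\mathrm{AGL}(d,2)$ with $d\ge3$;
- $G$ preserves a Witt system on 11, 12, 22, 23 or 24 points;
- $\mathrm{PSL}(2,q)\le G\le\mathrm{P\Gamma L}(2,q)$ with $n=q+1$.

A block of an invariant Steiner system $S(t,k,n)$ with $t<k<n$ is thin. This excludes the second and third cases, and also $\mathrm{PSL}(2,7)\le\mathrm{AGL}(3,2)$. It remains to find a thin set for $q\ge9$.

**Case 1**: $q$ is odd and $q\ne11$.

Let $B$ be a harmonic 4-set. Each of its triples has at most two other harmonic completions, and none in characteristic 3. Either $q=9$ or $q-3>8$, so $B$ is thin.

**Case 2**: $q=11$.

Let $B=\{1,3,4,5,9\}$, the nonzero squares. The cross-ratios $(3,4;5,9)=9$ and $(0,3;4,5)=6$ show that the first quadruple is not harmonic and the second is. Multiplying by squares, we see that $B$ is the only 5-subset of $B\cup\{0\}$ with no harmonic 4-subset.

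**Case 3**: $q\ge16$ is even.

Let $B$ be an additive subgroup of order 8 containing $1$ and some $\omega\ne0$ with $\omega^7\ne1$. Suppose $(B-b)\cup\{\infty\}$ is in its orbit. Then it is the image of an additive subgroup $V$ of order 8 under a map $x\mapsto z+1/x$. Write $\prod_{v\in V}(t+v)=t^8+m_2t^4+m_1t^2+m_0t$, where $m_0\ne0$, and put $d=b+z$. The polynomial
$$(t+d)(m_0t^7+m_1t^6+m_2t^4+1)$$
has the coset $B+z$ as its set of roots. So it has no terms of degree 5, 6 or 7, which gives $m_2=m_1=d=0$. Then $B+z=B$, and $m_0x^7=1$ for every nonzero $x\in B$. This contradicts the choice of $\omega$, so $B$ is thin. $\square_{7.3}$

**Proof of 1.3.** For the listed groups, use 1.4(a) and 6.4. For $A_3$, use 1.4(c), since those clones are $A_3$-closed. Every other group has a thin set by 7.3, and 7.2 applies. $\square_{1.3}$
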